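\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Spectral Synthesis by Polyharmonic Maass Forms]{Spectral Synthesis by Shifted Polyharmonic Maass Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

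\begin{abstract}
Andersen, Lagarias and Rhoades described the modular forms of even weight $k$ and moderate growth for $\PSL(2,\ZZ)$ that are annihilated by $(\Delta_k-\lambda)^m$. We remove the hypothesis of finite depth. We show that every closed space of weight $k$ forms of moderate growth that is stable under the invariant integral operators is the closed span of the shifted polyharmonic Maass forms it contains, and we classify all such spaces. We also determine how far the growth condition can be relaxed. The spanning theorem holds for growth $\exp(o((\log y)^p))$ for every $p>1$, and it fails for all faster regular rates. For moderate growth it holds on every cofinite Fuchsian group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lagarias and Rhoades \cite{LR} determined the polyharmonic Maass forms for $\PSL(2,\ZZ)$, and Andersen, Lagarias and Rhoades \cite{ALR} went on to allow an eigenvalue shift. Here we remove the hypothesis of finite depth from the main theorem of \cite{ALR}. Let $k\in2\ZZ$ and
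\[
\Delta_k:=y^2\Big(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\Big)-iky\Big(\frac{\partial}{\partial x}+i\frac{\partial}{\partial y}\Big),\qquad z=x+iy\in\HH .
\]
Let $\cM_k$ be the space of continuous functions $f:\HH\to\CC$ such that $f(\gamma z)=(cz+d)^kf(z)$ for all $\gamma\in\PSL(2,\ZZ)$, and $f\ll y^N$ on the standard fundamental domain for some $N$. We give $\cM_k$ the locally convex inductive limit topology of the Banach spaces obtained by fixing $N$. The space $V_k^m(\lambda)$ of \emph{shifted polyharmonic Maass forms} of depth $m$ is the kernel of $(\Delta_k-\lambda)^m$ in $\cM_k$.

Two families of such forms are classical. One is the space $S_k^1(\lambda)$ of Maass cusp forms. The other comes from the Eisenstein series
\[
E_k(z,s):=\frac12\sum_{(m,n)\ne(0,0)}\frac{y^s}{|mz+n|^{2s}(mz+n)^k}.
\]
Throughout the paper the parameters $s$, $\nu$ and $\lambda$ are related by
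\[
\nu=s+\tfrac{k-1}2,\qquad \lambda=s(s+k-1)=\nu^2-\big(\tfrac{k-1}2\big)^2 .
\]
Let $\sE_k(z,\lambda)$ denote $\pi^{-s-k/2}\Gamma(s+\frac k2+\frac{|k|}2)E_k(z,s)$, multiplied by $s(s-1)$ if $k=0$. By \cite{ALR} this is an entire function of $\lambda$, and for no $\lambda$ does it vanish identically in $z$. Its Taylor coefficients $\sE_k^{[j]}:=\frac1{j!}\partial_\lambda^j\sE_k$ satisfy
\begin{equation}\label{eq:chain}
(\Delta_k-\lambda)\sE_k^{[j]}=\sE_k^{[j-1]},\qquad \sE_k^{[-1]}:=0 .
\end{equation}
Those with $0\le j<m$ form a basis of a space $E_k^m(\lambda)$. The main result of \cite{ALR} (Theorem 1.1 there) is a decomposition $V_k^m(\lambda)=E_k^m(\lambda)\oplus S_k^m(\lambda)$, in which $S_k^m(\lambda)\supseteq S_k^1(\lambda)$ has dimension at most $m\dim S_k^1(\lambda)$.

We replace the equation $(\Delta_k-\lambda)^mf=0$ by an arbitrary closed invariant system of linear conditions. Selberg's invariant integral operators $L_g$ are indexed by even functions $g\in C_c^\infty(\RR)$. The operator $L_g$ multiplies an eigenfunction of eigenvalue $\lambda$ by
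\[
\widehat g(\nu):=\int_\RR g(\ell)e^{-\nu\ell}\,d\ell
\]
(see Section~\ref{sec:ops}). Call a subspace \emph{invariant} if it is stable under all $L_g$. The spaces $V_k^m(\lambda)$ are finite-dimensional examples. We write $V_k^\infty(\lambda)$ and $E_k^\infty(\lambda)$ for the unions over all $m$.

\begin{theorem}\label{thm:main1}
Fix $k\in2\ZZ$.
\begin{enumerate}
\item For all $m\ge1$ and $\lambda\in\CC$ we have $V_k^m(\lambda)=E_k^m(\lambda)\oplus S_k^1(\lambda)$.

\item Let $W$ be any closed invariant subspace of $\cM_k$. Then the spaces $W\cap V_k^\infty(\lambda)$, $\lambda\in\CC$, are stable under $\Delta_k$, and their sum is dense in $W$.

\item For each $\lambda$ let $U(\lambda)$ be a $\Delta_k$-stable subspace of $V_k^\infty(\lambda)$, and let $d(\lambda)$ be the dimension of its projection to $E_k^\infty(\lambda)$. There is a closed invariant $W$, necessarily unique, with $W\cap V_k^\infty(\lambda)=U(\lambda)$ for all $\lambda$ if and only if one of the following holds.
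\begin{enumerate}[(i)]
\item $d(\lambda)=\infty$ for every $\lambda$.
\item For every $B>0$,
\begin{equation}\label{eq:density}
\sum_{\lambda:\ |\re\nu|\le B}d(\lambda)\,e^{-|\im\nu|/B}<\infty .
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (1) gives $\dim V_k^m(\lambda)=m+\dim S_k^1(\lambda)$ and $S_k^m(\lambda)=S_k^1(\lambda)$, which answers the question raised in \cite{ALR}. We do not claim this part as new, since it also follows from \cite{ALR} and Green's identity. Here it appears as the special case $W=V_k^m(\lambda)$ of the argument for (2).

For an infinite-dimensional example, take $k=0$ and let $W$ consist of the functions whose mean vanishes on every hyperbolic circle centered at $i$. If $\lambda$ is not a cuspidal eigenvalue, then $W\cap V_0^\infty(\lambda)=E_0^{d}(\lambda)$, where $d$ is the order of vanishing of $\sE_0(i,\cdot)$ at $\lambda$. Hence $W$ is the closed span of Eisenstein Taylor coefficients at the nontrivial zeros of $\zeta_{\mathbb Q(i)}(s)$, together with forms at the cuspidal eigenvalues.

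Our second result concerns the growth hypothesis. A \emph{gauge} is an increasing convex function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $\omega(u)/u\to\infty$ and $\omega(u+1)\ll1+\omega(u)$. Let $\cM_k(\omega)$ be the Fr\'echet space of continuous weight $k$ functions such that, on the fundamental domain,
\[
f(z)\ll_\varepsilon e^{\varepsilon\omega(\log^+y)}\qquad\text{for every }\varepsilon>0 .
\]
The last condition on $\omega$ ensures that the $L_g$ act on this space. We say that \emph{spectral synthesis holds} in a space if each of its closed invariant subspaces $W$ is the closed span of the spaces $W\cap V_k^\infty(\lambda)$.

\begin{theorem}\label{thm:main2}
Fix $k\in2\ZZ$ and a gauge $\omega$.
\begin{enumerate}
\item If $\omega(2u)\ll1+\omega(u)$, then spectral synthesis holds in $\cM_k(\omega)$.
\item If $\omega(9u/8)/\omega(u)\to\infty$, then spectral synthesis fails in $\cM_k(\omega)$.
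\end{enumerate}
In particular, if $u\omega'(u)/\omega(u)$ has a limit $p\in[1,\infty]$, then spectral synthesis holds in $\cM_k(\omega)$ if and only if $p<\infty$.
\end{theorem}

At finite depth, the Fourier expansions of \cite[Sect.~3]{ALR} show that growth $e^{o(y)}$ already forces moderate growth. One might therefore expect synthesis in the whole range $e^{o(y)}$. Theorem~\ref{thm:main2} shows that the threshold is far lower.

Our third result concerns the group. For a cofinite Fuchsian group we define $\cM_k$ and $V_k^m(\lambda)$ by imposing moderate growth at every cusp.

\begin{theorem}\label{thm:main3}
Spectral synthesis holds in $\cM_k$ for every cofinite Fuchsian group $\Gamma\subset\PSL(2,\RR)$ and every $k\in2\ZZ$.
\end{theorem}

These theorems are automorphic analogues of Schwartz's theorem on mean periodic functions \cite{Sch}, with shifted polyharmonic forms in place of exponential polynomials. Rashevskii \cite{Ras} proved synthesis for functions of exponential growth on $\RR$, and condition \eqref{eq:density} is a form of the density condition found there. Rank one symmetric spaces were treated by Bagchi and Sitaram \cite{BS} and by Platonov \cite{Pla}.

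On the automorphic side, Franke \cite{Fra} proved that every automorphic form is a combination of Laurent coefficients of cuspidal Eisenstein series. Polyharmonic forms with exponential growth, or on other groups, are studied in \cite{Mat,IL,ABR}. All of these works assume finite depth. The closest earlier result without that assumption appears to be Casselman's Paley--Wiener theorem for congruence subgroups \cite{Cas}, which describes the transforms of rapidly decreasing functions. We know of no earlier description of the closed invariant subspaces.

We obtain no new information on $\dim S_k^1(\lambda)$, for which see \cite{Sar}. Theorem~\ref{thm:main2} also leaves aside irregular gauges that satisfy neither of its hypotheses. Its proof uses the theta function representation of $E_k(z,s)$, so the following remains open.

\begin{question}
Does Theorem~\ref{thm:main2}(1) hold for non-arithmetic cofinite groups?
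\end{question}

The proofs work with the annihilator of $W$. Locally at each $\lambda$, and modulo cuspidal functions, it is a finitely generated module over a discrete valuation ring, and polyharmonic forms detect its finite quotients. The cuspidal spectrum is handled separately, by almost periodicity. A uniqueness theorem for convolution equations on $\RR$ then passes from local to global.

Section~\ref{sec:background} collects facts on integral operators, cusp forms and Eisenstein series. Section~\ref{sec:line} proves the uniqueness theorem on $\RR$. Section~\ref{sec:synthesis} proves Theorems~\ref{thm:main2}(1) and~\ref{thm:main3}, and Section~\ref{sec:failure} proves Theorem~\ref{thm:main2}(2). Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main1}. Two lemmas on entire functions are placed in the appendices.

\section{Background Results}\label{sec:background}

From now on we replace $f$ by $y^{k/2}f$, without changing notation, so that $|f|$ is $\Gamma$-invariant. The operator $\Delta_k-\lambda$ becomes $D-\nu^2$, where
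\[
D:=y^2(\partial_x^2+\partial_y^2)-iky\partial_x+\tfrac14 .
\]
We write $\nu=\sigma+it$, and regard even entire functions of $\nu$ as entire functions of $\lambda$.

In Sections~\ref{sec:background}--\ref{sec:synthesis} the group $\Gamma$ is cofinite. Let $Y(z)$ be the invariant height, that is, the maximum of $\im(\sigma_{\mathfrak a}^{-1}\gamma z)$ over $\gamma\in\Gamma$ and the scaling matrices $\sigma_{\mathfrak a}$ of the cusps. Put $Y=1$ if there is no cusp. The function $u(z):=\log^+Y(z)$ satisfies $|u(z)-u(w)|\le\dist(z,w)$.

We treat two cases together.
\begin{itemize}
\item In the \emph{moderate case}, a function of $u\ge0$ is \emph{slow} if it is $O(e^{Nu})$ for some $N$, and \emph{small} if it is $O(e^{-Nu})$ for every $N$.
\item In the \emph{doubling case} we fix a gauge with $\omega(2u)\ll1+\omega(u)$. A function is \emph{slow} if it is $O(e^{\varepsilon\omega(u)})$ for every $\varepsilon>0$, and \emph{small} if it is $O(e^{-\delta\omega(u)})$ for some $\delta>0$.
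\end{itemize}
In the doubling case there are constants $C$ and $p$ with
\begin{equation}\label{eq:omega}
\omega(u)+\omega(v)\le\omega(u+v)\le C\big(1+\omega(u)+\omega(v)\big),\qquad \omega(u)\ll1+u^p .
\end{equation}

Let $\cM$ be the space of continuous weight $k$ functions bounded by a slow function of $u(z)$, with the topology of Section~\ref{sec:intro}. Let $\cS$ be the space of continuous functions of weight $-k$ bounded by a small function of $u(z)$. These spaces are paired bilinearly by
\[
(f,\phi):=\int_{\Gamma\backslash\HH}f\phi\,dA,\qquad dA=y^{-2}\,dx\,dy .
\]
Let $\cA$ be the space of even smooth functions on $\RR$ all of whose derivatives are small functions of $|\ell|$. It is closed under convolution. For $g\in\cA$ we put $g^\ell:=\frac12\big(g(\cdot+\ell)+g(\cdot-\ell)\big)$, so that $\widehat{g^\ell}(\nu)=\cosh(\nu\ell)\,\widehat g(\nu)$.

\subsection{Invariant integral operators}\label{sec:ops}

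The following facts are standard; see \cite{Sel} and \cite[Chap.~9]{Hej}.

\begin{proposition}\label{prop:selberg}
{\rm (Selberg transform)}
There is a linear bijection $g\mapsto\kappa_g$ from even functions in $C_c^\infty(\RR)$ to smooth compactly supported radial kernels, such that the operators
\[
L_gf(z):=\int_\HH\kappa_g(\dist(z,w))\Big(\frac{w-\bar z}{z-\bar w}\Big)^{k/2}f(w)\,dA(w)
\]
commute with the weight $k$ action of $\PSL(2,\RR)$ and have the following properties.
\begin{enumerate}
\item $L_g\big(y^{1/2}b(\log y)\big)=y^{1/2}(g*b)(\log y)$ for locally integrable $b$.
\item If $g$ is supported in $[-R,R]$, then $\kappa_g$ is supported in $[0,R]$ and $\kappa_g\ll e^{CR}\|g\|_{C^2}$, with constants depending only on $k$.
\item $L_gL_{g'}=L_{g*g'}$ and $DL_g=L_gD$. The transpose of $L_g$ is the operator $L_g$ of weight $-k$.
\item On the kernel of $(D-\nu_0^2)^m$, the operator $L_g$ acts as the Taylor polynomial of degree $m-1$ of $\widehat g$ in the variable $\nu^2$ at $\nu_0^2$, evaluated at $D$.
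\end{enumerate}
\end{proposition}

By applying a polynomial in $d^2/d\ell^2$ to a bump function, we can prescribe finitely many Taylor coefficients of $\widehat g$ at finitely many values of $\lambda$.

\begin{lemma}\label{lem:basic}
Let $W$ be a closed invariant subspace of $\cM$, and let $W^\perp$ be its annihilator in $\cS$.
\begin{enumerate}
\item The operators $L_g$ are defined for all $g\in\cA$ and satisfy Proposition~\ref{prop:selberg}(3),(4) on $\cM$ and $\cS$. They are continuous on $\cM$, and they preserve $\cS$, $W$ and $W^\perp$.
\item If $g\in\cA$ and $\widehat g(\nu_0)=0$, then $\widehat g=(\nu^2-\nu_0^2)\,\widehat g_1$ with $g_1\in\cA$.
\item $W$ is the annihilator of $W^\perp$ in $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By a partition of unity write $g=\sum_{n\ge0}g_n$, with $g_n$ even and supported in $n-1\le|\ell|\le n+1$. By Proposition~\ref{prop:selberg}(2), $\sum_n|\kappa_{g_n}|$ is small. A disc of radius $R$ has area $O(e^R)$. Together with \eqref{eq:omega}, this shows that $L_g:=\sum_nL_{g_n}$ converges absolutely on $\cM$, is continuous, and preserves $\cS$. The other assertions follow by passing to the limit.

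(2) Take $g_1(\ell)=\int_0^\infty g(\ell+x)\,\nu_0^{-1}\sinh(\nu_0x)\,dx$, reading $\nu_0^{-1}\sinh(\nu_0x)$ as $x$ if $\nu_0=0$. Then $g_1''-\nu_0^2g_1=g$, and all derivatives of $g_1$ are small for $\ell\ge0$. Also $g_1(-\ell)-g_1(\ell)=\nu_0^{-1}\sinh(\nu_0\ell)\,\widehat g(\nu_0)=0$.

(3) Let $f_0\notin W$. By the Hahn--Banach theorem there is a continuous functional $\mu$ that vanishes on $W$ but not at $f_0$. Compactly supported functions are dense in $\cM$, so $\mu$ is a measure on a fundamental domain, and its total variation on $\{u(z)\ge U\}$ is a small function of $U$.

For $g$ supported in $[-R,R]$, the automorphic kernel of $L_g$ is $O(Y(z))$ and vanishes unless $|u(z)-u(w)|\le R$. Hence $\mu(L_gf)=(f,\phi)$ for some $\phi\in\cS$, and $\phi\in W^\perp$. As $\kappa_g$ runs through an approximate identity we have $L_gf_0\to f_0$ in $\cM$. So $(f_0,\phi)\ne0$ for a suitable $g$.
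\end{proof}

\subsection{Maass cusp forms}\label{sec:cusp}

A function is \emph{cuspidal} if its constant term at every cusp vanishes identically. The cuspidal part of $L^2$ has an orthonormal basis of Maass cusp forms. Their eigenvalues are real, $O(T^2)$ of them have $|\nu|\le T$, and all but finitely many have $\nu\in i\RR$ \cite[Chap.~9]{Hej}.

Let $C_\lambda\subset\cS$ be the complex conjugate of $S_k^1(\lambda)$. It is perfectly paired with $S_k^1(\lambda)$. For $\phi\in\cS$ let $\phi_\lambda$ be the orthogonal projection of $\phi$ to $C_\lambda$.

\begin{lemma}\label{lem:cusp}
{\rm (Termwise annihilation)}
Let $W\subseteq\cM$ be closed and invariant, and let $\chi\in\cS$ be cuspidal. Then $\chi\in W^\perp$ if and only if $\chi_\lambda\in W^\perp$ for every $\lambda$.
\end{lemma}

\begin{proof}
In the moderate case put $\omega(u)=u^2$. In both cases $e^{-\omega(u)}f\in L^2$ for all $f\in\cM$. We first show that
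\begin{equation}\label{eq:cuspbound}
\|e^{\omega(u)}\chi_\lambda\|_2\ll\exp(|\nu|^{1/3})\,\|\chi_\lambda\|_2 .
\end{equation}
At any cusp, the Fourier coefficients $a_n(y)$, $n\ne0$, of $\chi_\lambda$ satisfy
\[
a_n''=\Big(4\pi^2n^2+\frac{2\pi nk}{y}+\frac{\nu^2-1/4}{y^2}\Big)a_n .
\]
The factor in parentheses is real, and it is at least $2$ for $y\ge y_0:=2+|k|+|\nu|$. In that range $(|a_n|^2)''\ge4|a_n|^2$. Since $a_n(y)\to0$, the maximum principle gives $|a_n(y)|^2\le e^{-y}|a_n(y/2)|^2$ for $y\ge2y_0$. Hence the region $Y(z)\ge2y_0$ contributes $O(\|\chi_\lambda\|_2)$ to \eqref{eq:cuspbound}. The rest contributes at most $e^{\omega(\log2y_0)}\|\chi_\lambda\|_2$, and \eqref{eq:cuspbound} follows from \eqref{eq:omega}.

Call an even $g\in C_c^\infty(\RR)$ \emph{regular} if $\widehat g(it)\ll e^{-|t|^{1/2}}$. Convolution with Gevrey bump functions shows that the regular functions are dense among the even functions in $C_c^\infty(\RR)$. For regular $g$ and $f\in\cM$, the bound \eqref{eq:cuspbound} gives the absolutely convergent expansion
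\begin{equation}\label{eq:ap}
(f,L_{g^\ell}\chi)=\sum_\lambda\cosh(\nu\ell)\,\widehat g(\nu)\,(f,\chi_\lambda).
\end{equation}

Let $f\in W$. If $\chi\in W^\perp$, then \eqref{eq:ap} vanishes for all $\ell$. The terms with $\nu\in i\RR$ have a bounded sum, so the finitely many other terms vanish. Taking mean values in $\ell$ then shows that every term vanishes. We may choose $g$ with $\widehat g(\nu)\neq0$, and so $(f,\chi_\lambda)=0$.

Conversely, suppose that all $(f,\chi_\lambda)$ vanish. Then $(L_gf,\chi)=0$ for regular $g$, and hence for all even $g\in C_c^\infty(\RR)$. An approximate identity gives $(f,\chi)=0$.
\end{proof}

\subsection{Properties of non-holomorphic Eisenstein series}\label{sec:eis}

By an \emph{entire family} we mean a function $\sE(z,\lambda)$ that is entire in $\lambda$, lies in $V_k^1(\lambda)$ for each $\lambda$, and has moderate growth locally uniformly in $\lambda$. Its $j$-th Taylor coefficient at $\lambda$ lies in $V_k^{j+1}(\lambda)$.

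\begin{proposition}\label{prop:eis}
{\rm (Eisenstein transform)}
Suppose that $\Gamma=\PSL(2,\ZZ)$, or that we are in the moderate case. There are entire families $\sE^{(1)},\dots,\sE^{(r)}$ with the following properties for every $\phi\in\cS$.
\begin{enumerate}
\item Each function $\lambda\mapsto(\sE^{(i)}(\cdot,\lambda),\phi)$ is the transform $\widehat g$ of some $g\in\cA$.
\item If these $r$ functions vanish identically, then $\phi$ is cuspidal.
\end{enumerate}
For $\Gamma=\PSL(2,\ZZ)$ one may take $r=1$ and $\sE^{(1)}=\sE_k$.
\end{proposition}

\begin{proof}
First let $\Gamma=\PSL(2,\ZZ)$. Put $Q=|mz+n|^2/y$ and
\[
\vartheta(z,\ell):=\frac12e^{\ell/2}\sum_{(m,n)\ne(0,0)}\Big(\frac{|mz+n|}{mz+n}\Big)^k(\pi Qe^\ell)^{|k|/2}e^{-\pi Qe^\ell}.
\]
Let $\theta=\vartheta$ if $k\ne0$, and $\theta=(\partial_\ell^2-\frac14)\vartheta$ if $k=0$. By Poisson summation $\theta$ is even in $\ell$. Termwise integration for large $\sigma$, followed by analytic continuation, gives $\sE_k(z,\lambda)=\int_\RR\theta(z,\ell)e^{\nu\ell}\,d\ell$. Since $Q\ge1/Y(z)$ and $\sum e^{-Q}\ll Y(z)^{1/2}$, we have
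\[
\partial_\ell^j\theta(z,\ell)\ll_j e^{\ell/2}\,Y(z)^{1/2}\exp\big(-e^\ell/Y(z)\big)\qquad(\ell\ge0).
\]
Put $g(\ell)=(\theta(\cdot,\ell),\phi)$ and split the integral at $u(z)=\ell/2$. This gives
\[
g^{(j)}(\ell)\ll_j\exp(\ell-e^{\ell/2})+e^{\ell/2}\sup_{u(z)\ge\ell/2}|\phi(z)|,
\]
which is small by \eqref{eq:omega}. This proves (1).

Now let $\Gamma$ be arbitrary, in the moderate case. Here the transforms of elements of $\cA$ are exactly the even entire functions that decrease rapidly in every vertical strip. Let $E_{\mathfrak a}(z,\nu)$ be the weight $k$ Eisenstein series of the cusp $\mathfrak a$, and let $\mathsf S(\nu)$ be the scattering matrix. We use three standard facts (\cite[Chaps.~6, 8, 9]{Hej}, \cite{Mul}).
\begin{itemize}
\item There is an entire function $q\not\equiv0$ such that $q$ and $q\mathsf S$ are entire of finite order.
\item For such $q$, the function $qE_{\mathfrak a}$ is entire in $\nu$, with locally uniform moderate growth.
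\item By the Maass--Selberg relation, the truncation of $E_{\mathfrak a}$ at a fixed height has $L^2$-norm $\ll_B(1+\|\mathsf S(\nu)\|)(|\sigma|^{-1/2}+|t|^{-1/2})$ for $|\sigma|\le B$.
\end{itemize}
It follows that $(qE_{\mathfrak a},\phi)\ll_B\exp(|\nu|^n)(|\sigma|^{-1/2}+|t|^{-1/2})$ for some integer $n$ independent of $B$ and $\phi$. Averaging over unit discs removes the singularities on the axes. After replacing $q$ by $q\exp(-\nu^{4n})$, the function $(qE_{\mathfrak a},\phi)$ decreases rapidly in every vertical strip. We take as families the even parts of $qE_{\mathfrak a}$ and of $\nu qE_{\mathfrak a}$, for all $\mathfrak a$. Then (1) holds.

In both situations the hypothesis of (2) says that $\phi$ is orthogonal to every Eisenstein series for large $\sigma$. By unfolding, the Mellin transforms of the constant terms of $\phi$ vanish. So $\phi$ is cuspidal.
\end{proof}

\section{Convolution Equations on the Line}\label{sec:line}

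In the moderate case the next result is essentially contained in \cite{Ras}. The proof below uses the classical Carleman transform (see \cite{Kah}). For related work on weighted convolution equations, see Borichev \cite{Bor}.

\begin{proposition}\label{prop:line}
{\rm (Uniqueness)}
Let $F$ be continuous on $\RR$ and bounded by a slow function of $|\ell|$. Let $I\subseteq\cA$ be a set whose transforms have no common zero in $\CC$. If $F*g=0$ for all $g\in I$, then $F=0$.
\end{proposition}

\begin{proof}
We first reduce the moderate case to the doubling case. Choose a sequence $g_1,g_2,\dots$ in $I$ whose transforms have no common zero. Choose $u_n>0$ with $u_{n+1}\ge2u_n$ such that $|g_i(\ell)|\le e^{-n|\ell|}$ for $i\le n$ and $|\ell|\ge u_n$. Let $\omega$ have slope $1$ on $[0,u_2]$ and slope $n$ on $[u_n,u_{n+1}]$. Then $\omega(2u)\le4\omega(u)$, each $g_i$ is $O(e^{-\omega})$, and $F$ is slow for $\omega$. The argument below uses nothing more about the $g_i$.

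Extend $\omega$ evenly to $\RR$. Let $g\in I$ be nonzero, with $g\ll e^{-\delta\omega}$. For $a\in\RR$ put
\[
G_a:=(F1_{[a,\infty)})*g=-(F1_{(-\infty,a)})*g .
\]
Use the first expression for $x\le a$ and the second for $x\ge a$. By \eqref{eq:omega},
\[
G_a(x)\ll_\varepsilon e^{\varepsilon\omega(a)-\delta\omega(x-a)} .
\]
Define $\Phi(\sigma):=1+\max_{x\ge0}\big((\sigma+1)x-\delta\omega(x)\big)$ for $\sigma\ge0$. Then $\widehat g$ and $\widehat G_a$ are entire, and
\begin{equation}\label{eq:Ga}
\widehat g(\nu)\ll e^{\Phi(|\sigma|)},\qquad \widehat G_a(\nu)\ll_\varepsilon e^{\varepsilon\omega(a)-\sigma a+\Phi(|\sigma|)} .
\end{equation}

Put $H_a:=\widehat G_a/\widehat g$. For $g,g'\in I$ the triple convolution $(F1_{[a,\infty)})*g*g'$ converges absolutely, by \eqref{eq:omega}. Evaluating it in both orders shows that $H_a$ does not depend on $g$. Since the transforms have no common zero, $H_a$ is entire. Moreover
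\begin{equation}\label{eq:H0}
H_0(\nu)=\int_0^aF(v)e^{-\nu v}\,dv+H_a(\nu).
\end{equation}

Fix $g$. We claim that for every $K\ge1$,
\begin{equation}\label{eq:Hbound}
H_0(\nu)\ll_K1+\frac{e^{-K\Phi(K|\sigma|)}}{|\widehat g(\nu)|}.
\end{equation}
For $|\sigma|\le1$ this follows from \eqref{eq:Ga} with $a=0$. Let $\sigma\ge1$, and let $x$ attain the maximum that defines $\Phi(K\sigma)$. Then
\[
\delta\omega(x)\le2K\sigma x,\qquad \Phi(K\sigma)\le1+2K\sigma x .
\]
Take $a=4K(K+1)x$. Since $\omega$ is doubling, there is $\varepsilon>0$, independent of $\sigma$, with
\[
\varepsilon\omega(a)\le1+\delta\omega(x)\le1+\sigma a/2 .
\]
By convexity $\varepsilon\omega(v)\le1+\sigma v/2$ on $[0,a]$, so the integral in \eqref{eq:H0} is $O_K(1)$. Also $\sigma a/2\ge(K+1)(\Phi(K\sigma)-1)$, so \eqref{eq:Ga} gives $\widehat G_a(\nu)\ll_Ke^{-K\Phi(K\sigma)}$. This proves \eqref{eq:Hbound} for $\sigma\ge1$. For $\sigma\le-1$ argue in the same way with $a$ negative.

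By \eqref{eq:Hbound} and Lemma~\ref{lem:PL}, $H_0$ is constant. Applying this to $F(\cdot+a)$ shows that $e^{a\nu}H_a(\nu)$ is a constant $c(a)$. Thus
\[
\int_0^aF(v)e^{-\nu v}\,dv=c(0)-c(a)e^{-a\nu}.
\]
The left side tends to $0$ along the imaginary axis. So $c(0)=c(a)=0$ for all $a\ne0$, and $F=0$.
\end{proof}

\section{Shifted Polyharmonic Maass Forms in Invariant Subspaces}\label{sec:synthesis}

We keep the hypotheses of Proposition~\ref{prop:eis}. Let $\cP(\lambda)\subseteq V_k^\infty(\lambda)$ be the span of $S_k^1(\lambda)$ and of all Taylor coefficients of $\sE^{(1)},\dots,\sE^{(r)}$ at $\lambda$. It is stable under $\Delta_k$, and hence under all $L_g$. The following theorem contains Theorems~\ref{thm:main2}(1) and~\ref{thm:main3}.

\begin{theorem}\label{thm:synthesis}
{\rm (Spectral synthesis)}
Every closed invariant subspace $W$ of $\cM$ is the closed span of the spaces $W\cap\cP(\lambda)$, $\lambda\in\CC$.
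\end{theorem}

\begin{proof}
Let $W_0$ be this closed span. It is invariant. Put $N=W^\perp$ and $N_0=W_0^\perp$, so that $N\subseteq N_0$. By Lemma~\ref{lem:basic}(3) it suffices to prove $N_0\subseteq N$.

\smallskip
{\em Claim 1}: Let $\psi\in N_0$ and $\lambda_0\in\CC$. There are $g\in\cA$ with $\widehat g(\nu_0)\ne0$ and $\phi\in N$ such that $\chi:=L_g\psi-\phi$ is cuspidal and $\chi_{\lambda_0}=0$.

Let $\cO$ be the ring of quotients $\widehat g_1/\widehat g_2$ with $g_1,g_2\in\cA$ and $\widehat g_2(\nu_0)\ne0$. By Lemma~\ref{lem:basic}(2), each nonzero element is a unit times a power of $\lambda-\lambda_0$. So $\cO$ is a discrete valuation ring, with maximal ideal $\mathfrak m=(\lambda-\lambda_0)$ and residue field $\CC$. Let $\cO$ act on $C_{\lambda_0}$ by evaluation at $\lambda_0$, and put $M:=C_{\lambda_0}\oplus\cO^r$. By Proposition~\ref{prop:eis}(1) we have a map
\[
\Pi:\cS\to M,\qquad \Pi(\phi):=\big(\phi_{\lambda_0},(\sE^{(1)},\phi),\dots,(\sE^{(r)},\phi)\big).
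\]
It satisfies $\Pi(L_g\phi)=\widehat g\,\Pi(\phi)$.

Let $m\ge1$. Any linear functional on the finite-dimensional space $M/\mathfrak m^mM$, composed with $\Pi$, has the form $\phi\mapsto(P,\phi)$ with $P\in\cP(\lambda_0)$. If it vanishes on $N$, then $P\in W$ by Lemma~\ref{lem:basic}(3). In that case $P\in W_0$, and so $(P,\psi)=0$. It follows that
\[
\Pi(\psi)\in\Pi(N)+\mathfrak m^mM\qquad\text{for every }m .
\]
Krull's intersection theorem, applied to the finitely generated module $M/\cO\Pi(N)$, shows that $\Pi(\psi)$ lies in the $\cO$-span of $\Pi(N)$. Clearing denominators, we obtain $g$ and $\phi\in N$ with $\widehat g(\nu_0)\ne0$ and $\Pi(L_g\psi-\phi)=0$. Claim~1 now follows from Proposition~\ref{prop:eis}(2).

\smallskip
{\em Claim 2}: Every cuspidal element of $N_0$ lies in $N$.

By Lemma~\ref{lem:cusp}, applied to $W_0$ and to $W$, it is enough to treat $\psi\in N_0\cap C_{\lambda_0}$. For such $\psi$, Claim~1 gives a cuspidal element $\phi=\widehat g(\nu_0)\psi-\chi$ of $N$ with $\phi_{\lambda_0}=\widehat g(\nu_0)\psi$. Lemma~\ref{lem:cusp} gives $\phi_{\lambda_0}\in N$. This proves Claim~2.

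\smallskip
{\em Claim 3}: $N_0\subseteq N$.

Let $\psi\in N_0$ and $I:=\{g\in\cA:L_g\psi\in N\}$. The function $\chi$ in Claim~1 lies in $N_0$, hence in $N$ by Claim~2. So the function $g$ in Claim~1 lies in $I$, and the transforms of the elements of $I$ have no common zero.

Take $f\in W$ and an even $g_0\in C_c^\infty(\RR)$, and put $F(\ell):=(f,L_{g_0^\ell}\psi)$. This function is continuous, and it is slow by Proposition~\ref{prop:selberg}(2) and \eqref{eq:omega}. For $g\in I$ we have
\[
(F*g)(\ell)=(f,L_{g_0^\ell*g}\psi)=(L_{g_0^\ell}f,L_g\psi)=0 .
\]
By Proposition~\ref{prop:line}, $F=0$. In particular $(L_{g_0}f,\psi)=0$. An approximate identity gives $(f,\psi)=0$. This proves Claim~3 and the theorem.
\end{proof}

\section{Failure of Synthesis for Rapid Growth}\label{sec:failure}

From here on $\Gamma=\PSL(2,\ZZ)$. In this section we prove Theorem~\ref{thm:main2}(2), so $\omega$ is a gauge with $\omega(9u/8)/\omega(u)\to\infty$. All functions $g$ are even and lie in $C_c^\infty(\RR)$. We use two functionals supported on interlaced lacunary sequences of horocycles. Lacunary series serve a similar purpose in the work of Abakumov and Borichev \cite{AB} on shift invariant subspaces.

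\subsection{Two lacunary functionals}

Put $u_n:=2^{n+3}$ for $n\ge0$, and
\[
c_v(f):=e^{-v/2}\int_0^1f(x+ie^v)\,dx,\qquad \mu_j:=\sum_{n\equiv j\ (\mathrm{mod}\ 2)}e^{-\omega(u_n)}c_{u_n}\quad(j=0,1).
\]
Both $\mu_0$ and $\mu_1$ are continuous on $\cM_k(\omega)$.

\begin{lemma}\label{lem:lacunary}
For every $\nu_0>0$ there is $f\in\cM_k(\omega)$ with $\mu_1(f)=1$ such that, for all $g$,
\[
\mu_0(L_gf)=0,\qquad\mu_1(L_gf)=\widehat g(\nu_0).
\]
\end{lemma}

\begin{proof}
Let $b$ be a locally bounded measurable function on $\RR$ that vanishes on $(-\infty,-R)$, where $R\ge0$. Let
\[
\Theta[b]:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\big(y^{1/2}b(\log y)\big)\big|_k\gamma
\]
be its incomplete Eisenstein series. Proposition~\ref{prop:selberg}(1) gives $L_g\Theta[b]=\Theta[g*b]$. For $y=e^v\ge1$, the nontrivial cosets satisfy $\im\gamma z\le e^{-v}$ and $\sum(\im\gamma z)^2\ll1$. Hence
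\begin{equation}\label{eq:reflect}
c_v(\Theta[b])=b(v)+\rho_v(b),\qquad\rho_v(b)\ll e^{3R/2}\sup_{u\le-v}|b(u)|,
\end{equation}
where $\rho_v$ is linear in $b$.

Put $J_0=(0,4)$, $J_1=(0,8)$, and $J_n=[2^n,2^{n+2})$ for $n\ge2$. The intervals $J_n$ with $n$ of a given parity partition $(0,\infty)$. We construct a function $a$ supported on the union of the disjoint blocks $u_n+J_n$. For $\ell>0$ put $a_\ell:=a(\cdot+\ell)+a(\cdot-\ell)$ and
\[
Q_j(\ell):=\mu_j(\Theta[a_\ell])=\sum_{p\equiv j\ (\mathrm{mod}\ 2)}e^{-\omega(u_p)}\big(a(u_p+\ell)+a(u_p-\ell)+\rho_{u_p}(a_\ell)\big).
\]
We want $Q_0(\ell)=0$ and $Q_1(\ell)=2\cosh(\nu_0\ell)$.

Let $\ell\in J_n$ with $n\equiv j\pmod 2$. For $p\ge n+2$ the points $u_p\pm\ell$ lie in $(7\cdot2^p,9\cdot2^p)$, which meets no block. For $p\le n-2$ they are less than $u_n$, and so is $u_n-\ell$. By \eqref{eq:reflect}, the terms $\rho_{u_p}(a_\ell)$ involve only values of $a$ at points less than $\ell<u_n$. Thus
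\[
Q_j(\ell)=e^{-\omega(u_n)}a(u_n+\ell)+O\Big(e^{3\ell/2}\sup_{u<u_n}|a(u)|\Big),
\]
and the last term depends only on the restriction of $a$ to $u<u_n$.

We can therefore define $a$ on $u_n+J_n$, for $n=0,1,2,\dots$ in turn, so that $Q_0$ and $Q_1$ take the required values. The numbers $A_n:=1+\sup_{u<u_{n+1}}|a(u)|$ satisfy
\[
A_n\le A_{n-1}\exp\big(\omega(u_n)+O(2^n)\big).
\]
By convexity $\omega(u_p)\le2^{p-n}\omega(u_n)$ for $p\le n$, so
\[
\log A_n\ll\omega(8\cdot2^n)=o\big(\omega(9\cdot2^n)\big).
\]
For $n\ge2$ the $n$-th block begins at $9\cdot2^n$. Hence $a\ll_\varepsilon e^{\varepsilon\omega}$, and $L_g\Theta[a]\in\cM_k(\omega)$ for every $g$.

Since $g*a=\int_0^\infty g(\ell)a_\ell\,d\ell$, we have $\mu_j(L_g\Theta[a])=\int_0^\infty g(\ell)Q_j(\ell)\,d\ell$. This equals $0$ for $j=0$ and $\widehat g(\nu_0)$ for $j=1$. Take $f=L_{g_0}\Theta[a]$ with $\widehat g_0(\nu_0)=1$.
\end{proof}

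\subsection{Proof of Theorem~\ref{thm:main2}(2)}

For real $\nu_0\ge\frac32$, the series $\sum_{\Gamma_\infty\backslash\Gamma}y^{1/2+\nu_0}|_k\gamma$ is a nonzero multiple of $\sE_k(\cdot,\lambda_0)$. The functional $c_v$ takes the value $e^{\nu_0v}+O(1)$ on it, uniformly in $v\ge0$ and $\nu_0$. So we may fix $\nu_0$ so large that $\mu_0(\sE_k(\cdot,\lambda_0))\ne0$ and $S_k^1(\lambda_0)=\{0\}$.

Let $W$ consist of all $f\in\cM_k(\omega)$ such that
\[
\mu_0(L_gf)=0\ \text{ for all }g,\qquad\mu_1(L_gf)=0\ \text{ whenever }\widehat g(\nu_0)=0 .
\]
This subspace is closed and invariant. By Lemma~\ref{lem:lacunary}, $\mu_1$ does not vanish on $W$. We show that $\mu_1(P)=0$ for every $P\in W\cap V_k^m(\lambda)$.

If $\lambda\ne\lambda_0$, choose $g$ with $\widehat g(\nu_0)=0$ such that $L_g$ is the identity on $V_k^m(\lambda)$. Then $\mu_1(P)=\mu_1(L_gP)=0$.

If $\lambda=\lambda_0$, then $V_k^m(\lambda_0)=E_k^m(\lambda_0)$ by \cite[Theorem~1.1]{ALR}. If $P$ were nonzero, \eqref{eq:chain} would give $g$ with $L_gP=\sE_k(\cdot,\lambda_0)$, contradicting $\mu_0(L_gP)=0$. So $P=0$.

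Hence $W$ is not the closed span of the spaces $W\cap V_k^\infty(\lambda)$.\qed

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:proof}

We work in the moderate case, with $r=1$ and $\sE^{(1)}=\sE_k$. Eisenstein series and their Taylor coefficients are orthogonal to cusp forms, so $\cP(\lambda)=E_k^\infty(\lambda)\oplus S_k^1(\lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
(1) By elliptic regularity, $V_k^m(\lambda)$ is the space of distributional solutions of $(\Delta_k-\lambda)^mf=0$ in $\cM_k$. So it is closed and invariant. It meets $\cP(\lambda')$ trivially for $\lambda'\ne\lambda$. By \eqref{eq:chain} it meets $\cP(\lambda)$ in the finite-dimensional space $E_k^m(\lambda)\oplus S_k^1(\lambda)$. Now apply Theorem~\ref{thm:synthesis}.

(2) By (1) we have $\cP(\lambda)=V_k^\infty(\lambda)$, so the density is Theorem~\ref{thm:synthesis}. On $V_k^m(\lambda)$ the operator $\Delta_k$ agrees with some $L_g$. Hence $W\cap V_k^\infty(\lambda)$ is stable under $\Delta_k$.

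(3) Uniqueness follows from (2). The projection of $U(\lambda)$ is $\Delta_k$-stable, so by \eqref{eq:chain} it equals $E_k^{d(\lambda)}(\lambda)$. Applying $\Delta_k-\lambda$ shows that
\begin{equation}\label{eq:contains}
\sE_k^{[j]}(\cdot,\lambda)\in U(\lambda)\qquad\text{for }j<d(\lambda)-e(\lambda),
\end{equation}
where $e(\lambda)=1$ if $S_k^1(\lambda)\ne\{0\}$ and $e(\lambda)=0$ otherwise. The function $e$ satisfies \eqref{eq:density}, by the bound $O(T^2)$ of Section~\ref{sec:cusp}.

\smallskip
{\em Necessity.} Suppose that $U(\lambda)=W\cap V_k^\infty(\lambda)$ for all $\lambda$. If $(\sE_k,\phi)$ vanishes identically for every $\phi\in W^\perp$, then $W$ contains all the $\sE_k^{[j]}(\cdot,\lambda)$, by Lemma~\ref{lem:basic}(3). In this case (i) holds. Otherwise some $(\sE_k,\phi)$ is the transform of a nonzero element of $\cA$. By \eqref{eq:contains} it vanishes to order at least $d(\lambda)-e(\lambda)$ at each $\lambda$. Lemma~\ref{lem:zeros} then gives (ii).

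\smallskip
{\em Sufficiency.} Let $W$ be the closed span of the $U(\lambda)$. It is invariant. Given $P\in W\cap V_k^m(\lambda_0)$, we must show that $P\in U(\lambda_0)$.

Assume (i). By \eqref{eq:contains}, $U(\lambda_0)=E_k^\infty(\lambda_0)\oplus U'$ with $U'\subseteq S_k^1(\lambda_0)$. An element of $C_{\lambda_0}$ that annihilates $U'$ annihilates every $U(\lambda)$, and therefore annihilates $P$. So the cuspidal component of $P$ lies in $U'$.

Assume (ii). By Lemma~\ref{lem:zeros} there is a nonzero $g\in\cA$ such that $\widehat g$ vanishes to order at least $d(\lambda)+e(\lambda)$ at every $\lambda\ne\lambda_0$. By Lemma~\ref{lem:basic}(2) we may suppose that $\widehat g(\nu_0)\ne0$. Then $L_g$ kills $U(\lambda)$ for all $\lambda\ne\lambda_0$. By continuity it maps $W$ into the finite-dimensional space $U(\lambda_0)$. On $V_k^m(\lambda_0)$ the operator $L_g$ is invertible, and its inverse is a polynomial in $\Delta_k$. Since $L_gP\in U(\lambda_0)$, we conclude that $P\in U(\lambda_0)$.
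\end{proof}

\appendix

\section{A Phragm\'en--Lindel\"of lemma}\label{app:PL}

\begin{lemma}\label{lem:PL}
Let $\Phi\ge1$ be nondecreasing on $[0,\infty)$. Let $h\not\equiv0$ and $H$ be entire functions with $h(\nu)\ll e^{\Phi(|\sigma|)}$. Suppose that for every $K\ge1$ there is $c_K>0$ with
\[
|H(\nu)|\le c_K\Big(1+\frac{e^{-K\Phi(K|\sigma|)}}{|h(\nu)|}\Big).
\]
Then $H$ is constant.
\end{lemma}

\begin{proof}
After scaling $h$ and translating vertically, we may assume that $|h|\le e^{\Phi(|\sigma|)}$ and $h(0)\ne0$. For $K$ to be chosen, put $v:=\log^+(|H|/2c_K)$. This function is subharmonic, and
\begin{equation}\label{eq:hv}
\log|h|\le-v-K\Phi(K|\sigma|)\qquad\text{wherever }v>0 .
\end{equation}
By Liouville's theorem it suffices to show that $v=0$.

We use the following estimate of harmonic measure. Let $w\le0$ be subharmonic in the strip $|\sigma|<8B$, and let $\nu_1=\sigma_1+it_1$ with $|\sigma_1|\le B$. If $w\le-L$ on a path from $\nu_1$ to the circle $|\nu-\nu_1|=B/2$, then
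\begin{equation}\label{eq:harm}
w(0)\le-cL\,e^{-|t_1|/(4B)}
\end{equation}
with an absolute constant $c>0$. Indeed, Beurling's projection theorem \cite[Chap.~III]{GM}, applied in the disc $|\nu-\nu_1|<B$, gives $w\le-c'L$ on $|\nu-\nu_1|\le B/2$. Outside the smaller disc, compare $w$ with the Green function of the strip with pole at $\nu_1$. That function is $O(1)$ on the circle, and it is $\gg e^{-\pi|t_1|/(16B)}$ at $0$.

For $n\ge0$ put
\[
\Phi_n:=\Phi(2^{n+3}),\qquad b_n:=1+\log(\Phi_{n+1}/\Phi_n),\qquad T_n:=2^{n+2}b_n .
\]
Let $R_n$ be the rectangle $|\sigma|\le2^n$, $|t|\le T_n$, and let $M_n:=\max_{R_n}v$.

Suppose that $\nu_1\in R_n$ and $v(\nu_1)>0$. By the maximum principle, the component of $\{v>v(\nu_1)/2\}$ containing $\nu_1$ is unbounded. So by \eqref{eq:hv} we may apply \eqref{eq:harm} with $B=2^n$, $w=\log|h|-\Phi_n$ and $L=v(\nu_1)/2$. If $|\sigma_1|=2^n$, we may also take $L=K\Phi(2^{n-1}K)$. In either case
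\[
L\le c^{-1}e^{b_n}\big(\Phi_n-\log|h(0)|\big)\le C\Phi_{n+1},
\]
where $C$ is independent of $n$ and $K$. Fix $K>\max(C,32)$. Then the second choice of $L$ is impossible. Thus $v=0$ on the vertical sides of $R_n$, and $M_n\le2C\Phi_{n+1}$.

Call $n$ a \emph{record} if $T_n>T_i$ for all $i<n$. There are infinitely many records, and their rectangles exhaust $\CC$. For records $j<n$, compare $v$ on $R_n$ with the harmonic function
\[
M_n\,\frac{\cos(2^{-n}\sigma)\cosh(2^{-n}t)}{\cos(1)\cosh(2^{-n}T_n)} .
\]
This gives $M_j\le4M_n\exp\big(-2^{-n}(T_n-T_j)\big)$. Put $T_i^*:=\max_{i'\le i}T_{i'}$. Multiplying the inequalities for consecutive records, we get
\[
M_j\le4^nM_n\exp\Big(-\sum_{j<i\le n}2^{-i}(T_i^*-T_{i-1}^*)\Big).
\]
By partial summation the sum is at least
\[
\sum_{j<i\le n}2^{-i-1}T_i^*-O_j(1)\ \ge\ 2\sum_{j<i\le n}b_i-O_j(1)\ =\ 2n+2\log\Phi_{n+1}-O_j(1).
\]
Hence $M_j\ll_j(4/e^2)^n$. Letting $n\to\infty$ through records gives $M_j=0$.
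\end{proof}

\section{Entire functions with prescribed zeros}\label{app:zeros}

In this appendix $\cA$ is the algebra of the moderate case. Its transforms are the even entire functions that decrease rapidly in every vertical strip. The criterion below goes back to \cite{Ras}; we include a proof for completeness.

\begin{lemma}\label{lem:zeros}
Let $d:\CC\to\{0,1,\dots,\infty\}$. There is a nonzero $g\in\cA$ such that $\widehat g$ vanishes to order at least $d(\lambda)$ at every $\lambda$ if and only if \eqref{eq:density} holds for every $B>0$.
\end{lemma}

\begin{proof}
Necessity follows from the Blaschke condition for the bounded function $\widehat g$ in the strip $|\sigma|<2B$.

Conversely, assume \eqref{eq:density}. List the points $\lambda$ with multiplicity $d(\lambda)$, and let $\nu_j=\sigma_j+it_j$ be the corresponding parameters with $\sigma_j\ge0$. Let $Z_n:=\{j:n\le\sigma_j<n+1\}$. By hypothesis,
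\[
\sum_{j\in Z_n}e^{-(t-t_j)^2}\ll_{n,\varepsilon}e^{\varepsilon|t|}\qquad\text{for every }\varepsilon>0 .
\]
For $j\in Z_n$ put $\beta_j(\nu):=\exp\big(N_n(\nu-\nu_j)+(\nu-\nu_j)^2\big)$. Here $N_0=0$, and for $n\ge1$ we take $N_n$ so large that $\sum_{j\in Z_n}|\beta_j|\le2^{-n}e^{|t|/n}$ on $|\sigma|\le n-1$. Then $H:=\prod_j(1-\beta_j)$ is a nonzero entire function that vanishes at the $\nu_j$ with the required multiplicities. On $|\sigma|\le B$ it satisfies
\[
\log|H|\le\sum_j|\beta_j|\ll_{B,\varepsilon}e^{\varepsilon|t|}.
\]

A diagonal argument gives an increasing concave function $\eta(t)=o(t)$ on $[0,\infty)$, with $e^{\eta(t)}\ge t^2$, such that $\log|H|\le e^{\eta(|t|)}+O_B(1)$ in each strip $|\sigma|\le B$. Put
\[
G(\nu):=\pi^{-1/2}\int_\RR e^{\eta(|\tau|)}e^{(\nu-i\tau)^2}\,d\tau .
\]
This function is entire. By dominated convergence, $G(\sigma+it)\,e^{-\eta(|t|)}\to1$ as $|t|\to\infty$, uniformly in each strip. Hence $H_1:=He^{-3G}$ decreases rapidly in every vertical strip, and we may take $\widehat g(\nu)=H_1(\nu)H_1(-\nu)$.
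\end{proof}

\end{document}
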